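\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title[Uncertainty inequalities via a pointwise estimate]{Uncertainty inequalities on groups and homogeneous spaces via a pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[1]{\left\| #1 \right\|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ uncertainty inequalities of Dall'Ara and Trevisan on smooth and discrete homogeneous spaces. It consists in taking the $L^p$ norm of one pointwise estimate, and uses neither isoperimetric inequalities nor the coarea formula. It gives the constant $10$ for every $p\in[1,\infty]$.
\end{abstract}

\maketitle

\section{Introduction}

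This note contains a direct proof of a theorem of G.~M.~Dall'Ara and D.~Trevisan \cite{DT}, which extends to homogeneous spaces the Heisenberg--Pauli--Weyl inequality
\[
\nor{f}_{L^2(\R^N)}^2\leq \frac{2}{N}\nor{\nabla f}_{L^2(\R^N)}\nor{|x|f}_{L^2(\R^N)}\qquad\forall f\in C^\infty_c(\R^N)
\]
(see \cite{FS} for its history). We first describe the result informally. The precise statements are Theorem \ref{main} for manifolds and Theorem \ref{main-discrete} for graphs.

Let a unimodular group $G$ act transitively, with compact isotropy subgroups, on a sub-Riemannian manifold or a graph $M$. Call $\mu$ the invariant measure and $\Gamma_M(r)$ the measure of a ball of radius $r$. It is proved in \cite{DT} that, if a weight $w\geq0$ satisfies $\mu(w\leq r)\leq\Gamma_M(r)$ for all $r$, then
\begin{equation}\label{model}
\nor{f}_{L^p(M)}\leq Cp^{\frac{\alpha}{\alpha+1}}\nor{\nabla f}_{L^p(M)}^{\frac{\alpha}{\alpha+1}}\nor{w^\alpha f}_{L^p(M)}^{\frac{1}{\alpha+1}}
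\end{equation}
for $1\leq p<\infty$ and $\alpha>0$. Here $C$ is an absolute constant and $f$ is a test function, of mean zero if $M$ is compact. Under the same hypotheses we prove \eqref{model} with $10$ in place of $Cp^{\alpha/(\alpha+1)}$, and we allow $p=\infty$.

\subsection{Comments on the proof}
The idea is that the set $\{w\leq r\}$ fills at most half of any ball of radius $4r$, unless that ball is the whole space. Every point therefore has many neighbours where $w>r$. At such a neighbour $|f|\leq r^{-\alpha}w^\alpha|f|$, and the cost of moving there is controlled by the gradient. If the ball is the whole space, then $f$ has mean zero on it and the gradient alone is enough. Both alternatives give the same pointwise estimate, whose $L^p$ norm is the additive form of the theorem.

\subsection{Comparison with earlier work}
The proof in \cite{DT} starts from a weak isoperimetric inequality, strengthens it to an inequality for pairs of sets, passes to $L^1$ by the coarea formula, and then to $L^p$ by the chain rule. For compact $M$ these steps are reworked using medians and Poincar\'e inequalities. J.~Mart\'in and M.~Milman \cite{MM} adapted this scheme to metric measure spaces with a concave isoperimetric profile, and their proof also rests on isoperimetry and the coarea formula. None of these steps is needed below. For the different, operator-theoretic approach to uncertainty inequalities, see \cite{CRS, Ma, CCR}.

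The closest argument we know is that of K.~Okoudjou, L.~Saloff-Coste and A.~Teplyaev \cite[Theorem 5]{OST}, which treats $p=2$ and weights given by the distance. They compare $f$ with its averages over balls by a pseudo-Poincar\'e inequality, and then use reverse volume doubling and Cauchy--Schwarz to show that these averages are small where $f$ is concentrated. We average only over the part of the ball where $w$ is large. The average is then bounded at once in terms of $w^\alpha f$, so there is no need to localize $f$ or to absorb an error term.

The individual ingredients are known, and only the way they are combined is claimed as new. The translation estimate of Lemma \ref{translation} is the standard source of pseudo-Poincar\'e inequalities on groups \cite{CS, SC}, and its case $p=1$ is in the appendix of \cite{DT}. Leaving a set by moving inside a ball of twice its measure is the idea behind the isoperimetric inequality of T.~Coulhon and L.~Saloff-Coste \cite{CS}, in particular in M.~Gromov's version \cite[6.43]{Gr}, and it goes back to N.~Varopoulos. Averaging over a prescribed subset of a ball is a classical device in Euclidean Poincar\'e inequalities \cite[Lemma 7.16]{GT}. From \cite{DT} we keep the passage through an additive inequality and the use of two disjoint balls to bound volumes from below. No result of these works is assumed.

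\subsection{Plan of the note}
Section \ref{smooth} states the theorem for manifolds, and Sections \ref{reduction} and \ref{lemmas} prove it. Section \ref{discrete} deals with graphs and Section \ref{constants} with the size of the constant. The Appendix verifies two standard facts about the invariant measure and the balls. We use the convention $0\cdot\infty=0$.

\section{Smooth setting}\label{smooth}

Let $\mathcal V$ be a bracket-generating sub-bundle of the tangent bundle of a connected smooth manifold $M$, and let $g$ be a smooth fiber metric on $\mathcal V$, with norm $|\cdot|$. A piecewise $C^1$ curve is \emph{horizontal} if it is tangent to $\mathcal V$. The \emph{Carnot--Carath\'eodory distance} $d(m,n)$ is the infimum of the lengths $\int|\dot\gamma|\,dt$ of the horizontal curves from $m$ to $n$. By the Chow--Rashevskii theorem, $d$ is finite and induces the topology of $M$ \cite[Theorems 2.1.2 and 2.1.3]{Mo}. We write $B(m,r)$ for its open balls. The \emph{horizontal gradient} of $f$ is the section $\nabla_Hf$ of $\mathcal V$ such that $g(\nabla_Hf,v)=df(v)$ for all $v\in\mathcal V$.

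\subsection{Assumptions and statement of the theorem in the smooth setting}\label{assumptions}
As in \cite{DT}, we assume that:
\begin{enumerate}[(i)]
\item a connected unimodular Lie group $G$ acts on $M$ smoothly and transitively,
\item the isotropy subgroups are compact,
\item the action preserves $\mathcal V$ and $g$.
\end{enumerate}
Fix a non-zero $G$-invariant Borel measure $\mu$ on $M$, finite on compact sets, and a point $o\in M$. Since $G$ acts transitively by isometries, all the balls of radius $r$ have the same measure $\Gamma_M(r)$. For a function $h$ on $M$ and a point $m\in M$, define a function on $G$ by
\[
h_m(x):=h(x\cdot m)\qquad(x\in G).
\]
We use two standard consequences of the assumptions, both checked in the Appendix.
\begin{enumerate}[(A)]
\item With a suitable normalization of the Haar measure of $G$,
\[
\nor{h_m}_{L^p(G)}=\nor{h}_{L^p(M)}
\]
for every Borel function $h$, every $m\in M$ and every $p\in[1,\infty]$.
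\item Balls are pre-compact, and $0<\Gamma_M(r)<\infty$ for $r>0$.
\end{enumerate}

\begin{thm}\label{main}
Let $M$ be as above and let $w:M\to[0,+\infty]$ be a Borel function with
\begin{equation}\label{growth}
\mu(w\leq r)\leq\Gamma_M(r)\qquad\forall r\geq0.
\end{equation}
Let $f\in C^\infty_c(M)$, and suppose that $\int_Mf\,d\mu=0$ if $M$ is compact. Then, for all $p\in[1,\infty]$ and $\alpha>0$,
\begin{equation}\label{hpw}
\nor{f}_{L^p(M)}\leq 10\nor{\nabla_Hf}_{L^p(M)}^{\frac{\alpha}{\alpha+1}}\nor{w^\alpha f}_{L^p(M)}^{\frac{1}{\alpha+1}}.
\end{equation}
\end{thm}

Since $p^{\alpha/(\alpha+1)}\geq1$, this contains Theorem 1 of \cite{DT}.

\section{Reduction of Theorem \ref{main} to a pointwise and a translation estimate}\label{reduction}

In this section and the next, $f$, $w$, $p$ and $\alpha$ are as in Theorem \ref{main}.

\begin{lem}[Pointwise estimate]\label{pointwise}
Let $r>0$ and $B:=B(o,4r)$. At every point of $G$,
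\begin{equation}\label{key}
|f_o|\leq\frac{2}{\mu(B)}\int_B\Big(|f_o-f_m|+r^{-\alpha}|w^\alpha f|_m\Big)\,d\mu(m).
\end{equation}
\end{lem}

\begin{lem}[Translation estimate]\label{translation}
For every $m\in M$,
\[
\nor{f_o-f_m}_{L^p(G)}\leq d(o,m)\nor{\nabla_Hf}_{L^p(M)}.
\]
\end{lem}

\begin{proof}[Proof that Lemmas \ref{pointwise} and \ref{translation} imply Theorem \ref{main}]
Set $a:=\nor{\nabla_Hf}_{L^p(M)}$, which is finite, and $b:=\nor{w^\alpha f}_{L^p(M)}$. Take the $L^p(G)$ norm of \eqref{key}. By Minkowski's integral inequality, Lemma \ref{translation} and (A),
\begin{equation}\label{additive}
\nor{f}_{L^p(M)}\leq 8ra+2r^{-\alpha}b\qquad\forall r>0.
\end{equation}
If $a>0$ and $0<b<\infty$, the choice $r=(b/a)^{1/(\alpha+1)}$ gives \eqref{hpw}.

The remaining cases are trivial. If $a=0$, then $f$ is constant, and hence zero by our hypotheses. If $b=0$, letting $r\to0$ in \eqref{additive} gives $f=0$. If $a>0$ and $b=\infty$, the right hand side of \eqref{hpw} is infinite.
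\end{proof}

\section{Proofs of Lemma \ref{pointwise} and Lemma \ref{translation}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{pointwise}]
Fix $x\in G$. If $B=M$, then $M$ is compact by (B), so that $\int_Bf(x\cdot m)\,d\mu(m)=\int_Mf\,d\mu=0$. Thus $f_o(x)$ is the average of $f_o(x)-f_m(x)$ over $m\in B$, and \eqref{key} follows.

If $B\neq M$, then, since $M$ is connected, there is a point $z$ with
\begin{equation}\label{z}
2r\leq d(o,z)\leq3r.
\end{equation}
The balls $B(o,r)$ and $B(z,r)$ are disjoint subsets of $B$. Hence, by \eqref{growth},
\begin{equation}\label{half}
\mu(w\leq r)\leq\mu(B)/2.
\end{equation}
Since $\mu$ is invariant, the set $S:=\{m\in B:\ w(x\cdot m)>r\}$ therefore has measure at least $\mu(B)/2$. For $m\in S$ the triangle inequality gives
\[
|f_o(x)|\leq|f_o(x)-f_m(x)|+r^{-\alpha}|w^\alpha f|_m(x).
\]
Integrating over $m\in S$, and enlarging $S$ to $B$ on the right, we get \eqref{key}.
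\end{proof}

\begin{proof}[Proof of Lemma \ref{translation}]
Let $\gamma:[0,T]\to M$ be a horizontal curve from $o$ to $m$. For each $x\in G$ the curve $x\cdot\gamma$ is horizontal and has the same speed as $\gamma$. Integrating the derivative of $f$ along it, we find
\[
|f_o(x)-f_m(x)|\leq\int_0^T|\nabla_Hf|_{\gamma(t)}(x)\,|\dot\gamma(t)|\,dt.
\]
By Minkowski's integral inequality and (A), the $L^p(G)$ norm of the right hand side is at most $\mathrm{length}(\gamma)\nor{\nabla_Hf}_{L^p(M)}$. Now take the infimum over $\gamma$.
\end{proof}

Theorem \ref{main} is now proved, for compact and non-compact $M$ alike.

\section{Discrete setting}\label{discrete}

Let $M=(V,E)$ be a connected graph, with adjacency relation $\sim$ and graph distance $d$. In this section $\mu$ is the counting measure on $V$, balls are $B(m,r):=\{n\in V:\ d(m,n)<r\}$, and
\[
|\nabla f|(m):=\sum_{n:\ n\sim m}|f(m)-f(n)|.
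\]

\subsection{Assumptions and statement of the theorem in the discrete setting}
Again following \cite{DT}, we assume that:
\begin{enumerate}[(i)]
\item a finitely generated group $G$ acts on $M$ by graph automorphisms, transitively on $V$,
\item the isotropy subgroups are finite,
\item the vertices have finite degree.
\end{enumerate}
As before, we fix $o\in V$ and put $\Gamma_M(r):=\mu(B(o,r))$.

\begin{thm}\label{main-discrete}
Let $M$ be as above and let $w:V\to[1,+\infty]$ satisfy $\mu(w\leq r)\leq\Gamma_M(r)$ for all $r\geq1$. Let $f:V\to\R$ be finitely supported, and suppose that $\sum_{m\in V}f(m)=0$ if $V$ is finite. Then, for all $p\in[1,\infty]$ and $\alpha>0$,
\[
\nor{f}_{\ell^p(V)}\leq10\nor{\nabla f}_{\ell^p(V)}^{\frac{\alpha}{\alpha+1}}\nor{w^\alpha f}_{\ell^p(V)}^{\frac{1}{\alpha+1}}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{main-discrete}}
The argument of Section \ref{reduction} applies unchanged, with ``compact'' meaning ``finite'', once we have checked (A), (B) and the two lemmas.
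\begin{enumerate}[(i)]
\item Let $k$ be the common order of the isotropy subgroups. Each map $x\mapsto x\cdot m$ is $k$-to-one from $G$ onto $V$, so (A) holds if every element of $G$ is given mass $1/k$. Balls of positive radius are finite and non-empty, which is (B).

\item In the proof of Lemma \ref{pointwise}, only the derivation of \eqref{half} needs a comment. If $r<1$, the set $\{w\leq r\}$ is empty and \eqref{half} is trivial. If $r\geq1$ and $B\neq V$, a path from $o$ to a vertex outside $B$ contains a vertex $z$ with $d(o,z)=\lceil2r\rceil\leq3r$. This is \eqref{z}, and \eqref{half} follows as before.

\item For Lemma \ref{translation}, take a path $o=\gamma(0)\sim\dots\sim\gamma(T)=m$ with $T=d(o,m)$. Since $G$ preserves adjacency,
\[
|f_o-f_m|\leq\sum_{i=0}^{T-1}|\nabla f|_{\gamma(i)},
\]
and by (A) each of the $T$ summands has $L^p(G)$ norm $\nor{\nabla f}_{\ell^p(V)}$.\qed
\end{enumerate}

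\section{The size of the constant}\label{constants}

For fixed $p$ and $\alpha$, let $C_{p,\alpha}$ be the smallest number that can replace $10$ in Theorem \ref{main}, for all $M$ and $w$ at once. Then
\[
1/2\leq C_{p,\alpha}\leq10,
\]
so the theorem has the correct order of magnitude in both parameters. For the lower bound, take $M=\R$, $w(t)=|t|$ and $f(t)=\max\{1-|t|,0\}$. This $f$ is admissible, because its mollifications converge to it uniformly, have uniformly bounded supports, and have derivatives of norm at most $\nor{f'}_{L^p(\R)}$. It then suffices to note that $\nor{w^\alpha f}_{L^p(\R)}\leq\nor{f}_{L^p(\R)}$ and $\nor{f'}_{L^p(\R)}\leq2\nor{f}_{L^p(\R)}$. We have not tried to optimize the number $10$. On an individual space the best constant may be much smaller, as the case of $\R^N$ with $N$ large shows.

\appendix

\section{Proofs of (A) and (B)}

Here $M$ satisfies the assumptions of Section \ref{assumptions}. Both facts are also used in \cite{DT}.

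\subsection{}\emph{Property (A) holds, and non-empty open sets have positive measure.}

Let $\nu$ be a Haar measure on $G$ and let $\mu^m$ be its push-forward under $\pi_m(x):=x\cdot m$. The map $\pi_m$ identifies $M$ with the quotient of $G$ by a compact subgroup, so it is continuous, surjective and proper. Hence $\mu^m$ is finite on compact sets and positive on non-empty open sets. It is $G$-invariant because $\nu$ is left invariant. If $m=y\cdot o$, then $\pi_m(x)=\pi_o(xy)$, so $\mu^m=\mu^o$ because $\nu$ is right invariant. An invariant Radon measure on a homogeneous space is unique up to a constant factor \cite[Theorem 2.49]{Fo}. After rescaling $\nu$ we thus have $\mu^m=\mu$ for all $m$, which gives (A).

\subsection{}\emph{Balls are pre-compact, and hence have finite measure.}

By local compactness and homogeneity there is $\eps>0$ such that all balls of radius $2\eps$ are pre-compact. Suppose that $B(o,s)$ is pre-compact for some $s>0$, and cover it with finitely many balls $B(m_i,\eps)$. A point of $B(o,s+\eps)$ is joined to $o$ by a horizontal curve shorter than $s+\eps$, so it lies at distance at most $\eps$ from a point of $B(o,s)$. The balls $B(m_i,2\eps)$ therefore cover $B(o,s+\eps)$, which is then pre-compact too. The claim follows by induction, and together with the previous step it gives (B).

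\end{document}
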